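\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\DX}{D_{\mathcal X}}
\newcommand{\HX}{D^2_{\mathcal X}}
\newcommand{\ol}{\overline}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}

\title{\bf Optimal conditions for the comparison principle for
Monge-Amp\`ere type equations along vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the families $\mX$ of $m$ vector fields in $\R^n$ for which
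the equation $\det\HX u=H(x,u,\DX u)$ obeys the comparison principle for
viscosity solutions. The principle holds exactly when the domain contains no
compact set that is a trap for the fields. H\"ormander's condition does not
exclude traps and does not give uniqueness, even for $H\equiv1$. We also find
the optimal regularity of the data. The modulus of continuity $\omega$ of
$H^{1/m}$ in the gradient must satisfy $\int_0 s^{m-1}\omega(s)^{-m}ds=\infty$.
Fields of class $C^1$ suffice if $m=1$ or $m=n$, whereas for $2\le m<n$ their
derivatives must be Osgood continuous. As an application we solve the
Dirichlet problem in uniformly $\mX$-convex domains with no structural
assumption on the fields.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mX=\{X_1,\dots,X_m\}$ be $C^1$ vector fields in a bounded open set
$\Omega\subset\R^n$, and let $\sigma$ be the $n\times m$ matrix whose columns
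$\sigma^j$ are their coefficients. We write
\[
\DX u=(X_1u,\dots,X_mu),\qquad (\HX u)_{ij}=\tfrac12(X_iX_ju+X_jX_iu),\qquad
X_a=\sum_j a_jX_j\quad(a\in\R^m),
\]
so that $\HX u\,a\cdot a=X_a^2u$. Our subject is the equation
\begin{equation}\label{E}
-\det\HX u+H(x,u,\DX u)=0\quad\text{in }\Omega,
\end{equation}
with $H\ge0$. It includes the equation of prescribed horizontal Gauss
curvature in Carnot groups. Sub- and supersolutions are understood in the
viscosity sense recalled in Section~\ref{s:def}. We say that the
\emph{Comparison Principle} holds if
\begin{equation}\label{CP}
\sup_\Omega(u-v)\le\max_{\de\Omega}(u-v)^+
\end{equation}
for every $\mX$-convex subsolution $u\in USC(\ol\Omega)$ and every
supersolution $v\in LSC(\ol\Omega)$.

For the coordinate fields of $\R^n$ this principle is due to Ishii and Lions
\cite{IL}. Bardi and Mannucci \cite[Theorem 1.1]{BM} proved it for
noncommuting fields and continuous $H$, nondecreasing in $u$, under three
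hypotheses. The fields are of class $C^2$, the function $H^{1/m}$ is locally
Lipschitz in the gradient, and the fields are of \emph{Carnot type}:
\begin{equation}\label{carnot}
X_j=\de_{x_j}+\sum_{i>m}\tau_{ij}(x)\,\de_{x_i},\qquad j=1,\dots,m.
\end{equation}
Instead of \eqref{carnot} they may also assume that $|x|^2$ is uniformly
$\mX$-convex. To our knowledge theirs is still the most general result for
\eqref{E}. Later comparison theorems for vector fields concern other classes
of equations, for instance Bellman \cite{BG} and quasilinear ones
\cite{MM,Me}.

In this paper we find the optimal form of each of the three hypotheses. By a
\emph{modulus} we mean a continuous, concave, nondecreasing function on
$[0,\infty)$ that vanishes at $0$ and only there.

\smallskip
1. \emph{The geometry of the fields.} We replace \eqref{carnot} by the absence
of the following obstruction.

\begin{definition}\label{d:trap}
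A point $x_0\in K\cap\Omega$ of a closed set $K$ is \emph{exposed} if there is
a function $\phi$, of class $C^2$ near $x_0$, such that $\HX\phi(x_0)>0$ and
$\phi\le\phi(x_0)$ on $K$ near $x_0$. A \emph{trap} is a nonempty compact
subset of $\Omega$ without exposed points.
\end{definition}

For example, a closed orbit of a field $X_a$, $a\ne0$, is a trap.

\smallskip
2. \emph{The regularity of the fields.} Our assumption is:
\begin{itemize}
\item[(A1)] $\sigma\in C^1(\Omega)$. If $2\le m<n$, then on each compact subset
of $\Omega$ the derivative $D\sigma$ has a modulus of continuity $\rho$ with
\begin{equation}\label{osg}
\int_0^1\frac{ds}{\rho(s)}=\infty .
\end{equation}
\end{itemize}

3. \emph{The dependence on the gradient.} Our assumption is:
\begin{itemize}
\item[(A2)] $H:\Omega\times\R\times\R^m\to[0,\infty)$ is continuous, and
$H(x,r,q)$ is nondecreasing in $r$. Moreover, either $H$ is strictly
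increasing in $r$, or on each compact set
$|H^{1/m}(x,r,q)-H^{1/m}(x,r,q')|\le\omega(|q-q'|)$ for a modulus $\omega$ with
\begin{equation}\label{mosg}
\int_0^1\frac{s^{m-1}}{\omega(s)^m}\,ds=\infty .
\end{equation}
\end{itemize}

Our main result is the following. Note that if \eqref{E} has no
$\mX$-convex subsolution there is nothing to compare.

\begin{theorem}\label{t:main}
Assume {\rm(A1)} and {\rm(A2)}, and suppose that \eqref{E} has an $\mX$-convex
subsolution in $USC(\ol\Omega)$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The Comparison Principle holds.
\item[\rm(b)] $\Omega$ contains no trap.
\item[\rm(c)] For each compact $K\subset\Omega$ there is
$\phi\in C^\infty(\R^n)$ with $\HX\phi>0$ on $K$.
\end{itemize}
\end{theorem}

Thus the validity of the principle does not depend on $H$. Condition (b) holds
for fields of Carnot type, so Theorem~\ref{t:main} contains
\cite[Theorem 1.1]{BM}. It also holds, in every bounded domain, for all
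linearly independent left invariant fields on a simply connected solvable Lie
group (Example~\ref{ex:solv}). When there are traps, the next theorem tells
exactly where additional data are needed.

\begin{theorem}\label{t:general}
Assume {\rm(A1)} and {\rm(A2)}. If an $\mX$-convex subsolution
$u\in USC(\ol\Omega)$ and a supersolution $v\in LSC(\ol\Omega)$ violate
\eqref{CP}, then the set of maximum points of $u-v$ is a trap. Moreover,
suppose that such a subsolution $u$ exists, and let $E\subset\ol\Omega$ be
closed. Then the inequality
\[
\sup_\Omega(u-v)\le\max_{\de\Omega\cup E}(u-v)^+
\]
holds for all pairs $u,v$ if and only if $E$ meets every trap.
\end{theorem}

One might hope that H\"ormander's condition, together with the positivity of
$H$, is enough for uniqueness. It is not. Nor can \eqref{osg} or \eqref{mosg}
be weakened.

\begin{theorem}\label{t:sharp}
\begin{itemize}
\item[\rm(i)] There are a smooth bounded domain $\Omega\subset\R^6$ and three
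smooth, linearly independent fields near $\ol\Omega$, satisfying H\"ormander's
condition of step two, such that $\det\HX u=1$ has infinitely many
$\mX$-convex solutions in $C(\ol\Omega)$ that vanish on $\de\Omega$.
\item[\rm(ii)] Let $2\le m<n$ and let $\rho$ be any modulus violating
\eqref{osg}. There are a domain $\Omega$ and $C^1$ fields of Carnot type, whose
derivatives have modulus $\rho$, such that \eqref{CP} fails for $H\equiv1$ and
some $u,v\in C(\ol\Omega)$.
\item[\rm(iii)] Let $1\le m\le n$ and let $\omega$ be any modulus violating
\eqref{mosg}. For $X_j=\de_{x_j}$, $H=\omega(|q|)^m$ and a suitable $\Omega$,
\eqref{CP} fails for two $\mX$-convex solutions of class $C^1$.
\end{itemize}
\end{theorem}

In particular, for $2\le m<n$, fields of class $C^{1,1}$ are admissible, and
fields of class $C^{1,\alpha}$ with $\alpha<1$ in general are not. The modulus
$s\log^\beta(1/s)$ is admissible for $D\sigma$ exactly when $\beta\le1$, and
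for $H^{1/m}$ exactly when $\beta\le1/m$.

Our last result extends the existence theorem \cite[Theorem 1.3]{BM}, which
deals with $C^2$ fields of Carnot type and a constant function $L$ in
\eqref{growth}. Integral growth conditions are classical in the Euclidean
theory, see \cite[Chapter 17]{GT}.

\begin{theorem}\label{t:dir}
Assume {\rm(A1)}, {\rm(A2)} and $\sigma\in C^1(\ol\Omega)$. Suppose that some
$\Phi\in C^2(\ol\Omega)$ satisfies $\Phi<0$ in $\Omega$, $\Phi=0$ on
$\de\Omega$, and $\HX\Phi\ge\gamma I$ with $\gamma>0$. Let $g\in C(\de\Omega)$
and assume
\begin{equation}\label{growth}
H(x,\max g,q)\le(1+|q|)^mL(|q|),\qquad \int_1^\infty\frac{ds}{sL(s)}=\infty,
\end{equation}
where $L\ge1$ is continuous and nondecreasing, and constant if $m=1$. Then
\eqref{E} has a unique $\mX$-convex solution $u\in C(\ol\Omega)$ with $u=g$ on
$\de\Omega$.
\end{theorem}

Several ingredients have antecedents. The idea of adding a convex function to
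the subsolution and applying Minkowski's determinant inequality comes from
\cite{IL,BM}. For $C^2$ fields and Lipschitz $H^{1/m}$, the implication
(c)$\Rightarrow$(a) is a direct adaptation of \cite[Remark 3.2]{BM}. A strictly
subharmonic function is also the global hypothesis of Harvey and Lawson on
Riemannian manifolds \cite{HL1}, and their core \cite{HL2} plays a role similar
to that of traps. For homogeneous degenerate operators, the maximum principle
was characterized through a generalized principal eigenvalue in \cite{BCPR}.
Traps are modelled on S{\l}odkowski's local maximum sets \cite{Sl}. The
equivalence of (b) and (c) uses the duality argument of Sullivan \cite{Su},
and has a known analogue for plurisubharmonic functions, see \cite{BiMo}. The
penalization in Section~\ref{s:basic} is of Yamada-Watanabe type \cite{YW}.

We point out two limits of our statements. The necessity of (b) refers to the
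class of semicontinuous functions, the one used in \cite{BM}; we do not
characterize uniqueness among continuous solutions. Condition \eqref{mosg} is
optimal among all $H\ge0$, and we do not know the optimal modulus in the
smaller class $H>0$.

Section~\ref{s:2} contains the definitions and a local comparison estimate. In
Section~\ref{s:3} we study traps and prove Theorems~\ref{t:main}
and~\ref{t:general}. The counterexamples are built in Section~\ref{s:4}, and
Section~\ref{s:5} treats the Dirichlet problem.

\section{A local comparison estimate}\label{s:2}

\subsection{Definitions}\label{s:def}

For $\vf\in C^2$ we have $\DX\vf=\sigma^TD\vf$ and
$\HX\vf=\mA(x,D\vf,D^2\vf)$, where
\[
\mA(x,p,Y)=\sigma^T(x)Y\sigma(x)+Q(x,p),\qquad
Q_{ij}(x,p)=\tfrac12\big(D\sigma^j\sigma^i+D\sigma^i\sigma^j\big)(x)\cdot p .
\]
We set $h=H^{1/m}$. Semicontinuous functions are real valued, and no further
boundedness is assumed. The following notions are those of \cite{BM}.

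\begin{definition}
A function $u\in USC(\ol\Omega)$ is \emph{$\mX$-convex} if $\HX\vf(x)\ge0$
whenever $\vf\in C^2$ and $u-\vf$ has a local maximum at $x\in\Omega$. It is an
\emph{$\mX$-convex subsolution} of \eqref{E} if at such points also
$\det\HX\vf(x)\ge H(x,u(x),\DX\vf(x))$.

A function $v\in LSC(\ol\Omega)$ is a \emph{supersolution} if
$\det\HX\vf(x)\le H(x,v(x),\DX\vf(x))$ whenever $\vf\in C^2$, $v-\vf$ has a
local minimum at $x\in\Omega$, and $\HX\vf(x)>0$. An \emph{$\mX$-convex
solution} is a function with both properties.
\end{definition}

These are the usual viscosity sub- and supersolutions \cite{CIL} of the
continuous, proper operator
\begin{equation}\label{F}
F(x,r,p,Y)=\max\big\{-\lambda_{\min}(\mA),\ H(x,r,\sigma^Tp)-\det\mA^+\big\},
\end{equation}
where $\mA^+$ is the positive part of $\mA=\mA(x,p,Y)$. Hence the defining
inequalities extend to the closed semijets $\ol J^{2,\pm}$. We shall often use
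that, for symmetric $m\times m$ matrices $A,B\ge0$, $\lambda>0$, $\mu\ge 0$ and
$\xi\in\R^m$,
\begin{equation}\label{det}
\det{}^{1/m}(A+B)\ge\det{}^{1/m}A+\det{}^{1/m}B,\qquad
\det(\lambda I+\mu\,\xi\otimes\xi)=\lambda^m+\lambda^{m-1}\mu|\xi|^2 .
\end{equation}

\subsection{Convexity along fields of class $C^1$}

In this subsection we only assume $\sigma\in C^1$. The first lemma is a form of
Friedrichs' commutator lemma.

\begin{lemma}\label{l:fried}
Let $\vf\in C^1$ satisfy $X_j\vf\in C^1$ for all $j$, and let
$\vf_\e=\vf*\eta_\e$ be its standard mollifications. Then $X_j\vf_\e\to X_j\vf$
in $C^1_{loc}$. Consequently, such a $\vf$ can be used as a test function for
sub- and supersolutions. Also, if $\HX\vf(x_0)>0$ and $\vf\le\vf(x_0)$ on a
closed set $K\ni x_0$ near $x_0$, then $K$ has an exposed point.
\end{lemma}

\begin{proof}
The difference
\[
r_\e(x)=X_j\vf_\e-(X_j\vf)*\eta_\e
=\int(\sigma^j(x)-\sigma^j(y))\cdot D\vf(y)\,\eta_\e(x-y)\,dy
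\]
tends to $0$ locally uniformly, and
\[
\de_kr_\e(x)=\de_k\sigma^j(x)\cdot D\vf_\e(x)
+\int(\sigma^j(x)-\sigma^j(y))\cdot D\vf(y)\,\de_k\eta_\e(x-y)\,dy .
\]
In the last integral
$(\sigma^j(x)-\sigma^j(y))\cdot D\vf(y)=D\sigma^j(x)(x-y)\cdot D\vf(x)+o(\e)$,
locally uniformly. Since $\int|D\eta_\e|=C/\e$ and
$\int z_l\,\de_k\eta_\e(z)\,dz=-\delta_{kl}$, the integral tends to
$-\de_k\sigma^j\cdot D\vf$. Hence $r_\e\to0$ in $C^1_{loc}$, which is the first
claim.

In particular $\DX\vf_\e\to\DX\vf$ and $\HX\vf_\e\to\HX\vf$ locally uniformly.
For the other claims, make the extremum at $x_0$ strict by means of
$\pm|x-x_0|^4$, and use $\vf_\e$ at its nearby extremum points.
\end{proof}

If $X$ is a $C^1$ field and $X(x_0)\ne0$, the \emph{flow box}
$\Theta(s,z)=\exp(sX)(x_0+z)$, $z\perp X(x_0)$, is a $C^1$ diffeomorphism near
the origin that carries $\de_s$ to $X$. If $f\in C^2$, then
$\vf=f\circ\Theta^{-1}$ and $X\vf=(\de_sf)\circ\Theta^{-1}$ are $C^1$. By
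Lemma~\ref{l:fried}, composition with $\Theta$ therefore turns sub- and
supersolutions for the single field $X$ into sub- and supersolutions for
$\de_s$.

For $C^2$ fields the next gradient bound is due to Bardi and Dragoni
\cite{BD}.

\begin{lemma}\label{l:grad}
For every ball $B\Subset\Omega$ there is $C_B$ such that every $\mX$-convex
$u\in USC(\ol\Omega)$ satisfies
\[
|\sigma^T(x)p|\le C_B\big(\max_{\ol\Omega}u-u(x)\big)\qquad
\text{for }x\in B,\ (p,Y)\in\ol J^{2,+}u(x).
\]
\end{lemma}

\begin{proof}
We first show that $u$ is convex along the integral curves of $X=X_j$. This is
a local property, trivial at the zeros of $X$. In a flow box, $U=u\circ\Theta$
satisfies $\de_s^2U\ge0$ in the viscosity sense. Suppose that $U(\cdot,0)$ is
not convex. Then there are an interval $[s_1,s_2]$ and a quadratic polynomial
$\ell$ with $\ell''<0$ such that $U(\cdot,0)-\ell$ vanishes at $s_1,s_2$ and is
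positive somewhere in between. For $k$ large, the maximum of
$U(s,z)-\ell(s)-k|z|^2$ over $[s_1,s_2]\times\{|z|\le\delta\}$ is interior.
This gives $\ell''\ge0$, a contradiction.

Now choose $T>0$ such that the integral curves of all $X_j$ issuing from
$\ol B$ stay in $\Omega$ for $|s|\le T$. Let $(p,Y)\in J^{2,+}u(x)$, and let
$f$ be the restriction of $u$ to the curve of $X_j$ through $x$. Then $f$ is
convex and $f(s)\le f(0)+s\,\sigma^j(x)\cdot p+o(s)$. Thus
$f'(0)=\sigma^j(x)\cdot p$, and $T|\sigma^j(x)\cdot p|\le\max u-u(x)$. The
inequality passes to the closed semijet.
\end{proof}

\subsection{The basic estimate}\label{s:basic}

\begin{lemma}\label{l:pen}
Let $\rho$ be a modulus satisfying \eqref{osg}. There are a constant $C$ and
functions $\Psi_k\in C^2(\R^n)$ such that $\Psi_k\ge0=\Psi_k(0)$,
$\Psi_k(z)\ge k$ for $|z|\ge1/k$, and
\begin{equation}\label{pen}
\big(|z|+\rho(|z|)\big)|D\Psi_k(z)|\le\frac Ck,\qquad
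|z|^2D^2\Psi_k(z)\le\frac Ck\,I\qquad\text{for }|z|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The modulus $\frac2s\int_0^s\rho$ lies between $\rho$ and $2\rho$, so we may
assume $\rho\in C^1(0,\infty)$. Choose $\delta\in(0,1/k)$ with
$\int_\delta^{1/k}dt/\rho(t)\ge k^2$, and set
\[
\langle z\rangle=\sqrt{|z|^2+\delta^2},\qquad
\Psi_k(z)=\frac1k\int_\delta^{\langle z\rangle}\frac{dt}{\rho(t)} .
\]
Then $|D\Psi_k|\le1/(k\rho(\langle z\rangle))$. Since $\rho'\ge0$ and
$D^2\langle z\rangle\le I/\langle z\rangle$, we also have
$D^2\Psi_k\le I/(k\langle z\rangle\rho(\langle z\rangle))$. Finally,
$s\le C\rho(s)$ on $[0,2]$ by concavity.
\end{proof}

\begin{proposition}\label{p:basic}
Let $B\Subset\Omega$ be a ball of diameter at most $1$. Assume that either
\begin{itemize}
\item[\rm(i)] $D\sigma$ has a modulus $\rho$ on $\ol B$ satisfying \eqref{osg}, or
\item[\rm(ii)] $m=n$, and $\sigma\in C^1$ is invertible on $\ol B$.
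\end{itemize}
Let $H\ge0$ be continuous, $u$ an $\mX$-convex subsolution, $v$ a
supersolution, and $\psi\in C^2(\ol B)$ with $\HX\psi>0$ on $\ol B$. Suppose
that the maximum of $u+\psi-v$ over $\ol B$ is not attained on $\de B$. Then
there are a maximum point $\hat x$ and $q\in\R^m$, with
$|q|\le C_B(\max u-u(\hat x))$, such that
\begin{equation}\label{basic}
h(\hat x,u(\hat x),q)+\det{}^{1/m}\HX\psi(\hat x)
\le h\big(\hat x,v(\hat x),q+\DX\psi(\hat x)\big).
\end{equation}
\end{proposition}

\begin{proof}
Take $\Psi_k$ from Lemma~\ref{l:pen}, with $\rho(s)=s$ in case (ii). Set
$w=u+\psi$ and let $(x_k,y_k)$ maximize $w(x)-v(y)-\Psi_k(x-y)$ over
$\ol B\times\ol B$. This maximum is at least $\max_{\ol B}(w-v)$. Hence
$\Psi_k(x_k-y_k)$ is bounded, and $z_k=x_k-y_k\to0$. Along a subsequence
$x_k,y_k\to\hat x$. By semicontinuity $\hat x$ maximizes $w-v$, and
$u(x_k)\to u(\hat x)$, $v(y_k)\to v(\hat x)$. In particular $x_k,y_k\in B$ for
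$k$ large.

Let $p_k=D\Psi_k(z_k)$ and $P_k=D^2\Psi_k(z_k)$. For every $\kappa>0$, the
Theorem on Sums \cite[Theorem 3.2]{CIL} gives
$(p_k,Y_k)\in\ol J^{2,+}w(x_k)$ and $(p_k,Z_k)\in\ol J^{2,-}v(y_k)$ with
\[
Y_k\xi\cdot\xi-Z_k\zeta\cdot\zeta\le(P_k+2\kappa P_k^2)(\xi-\zeta)\cdot(\xi-\zeta)
\qquad\text{for all }\xi,\zeta\in\R^n.
\]
We choose $\kappa$ so that $2\kappa P_k^2\le I$, and take $\xi=\sigma(x_k)a$,
$\zeta=\sigma(y_k)a$. Since $\sigma$ is Lipschitz on $\ol B$, \eqref{pen} gives
\begin{equation}\label{second}
\sigma^T(x_k)Y_k\sigma(x_k)-\sigma^T(y_k)Z_k\sigma(y_k)\le o(1)I,\qquad
\sigma^T(x_k)p_k-\sigma^T(y_k)p_k\to0 .
\end{equation}
By Lemma~\ref{l:grad}, the vectors $q_k=\sigma^T(x_k)p_k-\DX\psi(x_k)$ satisfy
$|q_k|\le C_B(\max u-u(x_k))$. So we may assume $q_k\to q$, with $q$ bounded as
stated. Next,
\begin{equation}\label{first}
Q(x_k,p_k)-Q(y_k,p_k)\to0 .
\end{equation}
Indeed, in case (i) this difference is at most
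$C(|z_k|+\rho(|z_k|))|p_k|\le C/k$ in norm. In case (ii) the bound on $q_k$
shows that $p_k$ is bounded, and $Q$ is continuous.

Put $A_k=\mA(x_k,p_k,Y_k)-\HX\psi(x_k)$ and $B_k=\mA(y_k,p_k,Z_k)$. As $u$ is
an $\mX$-convex subsolution, $A_k\ge0$ and
$\det^{1/m}A_k\ge h(x_k,u(x_k),q_k)$. By \eqref{second} and \eqref{first},
\[
B_k\ge A_k+\big(\HX\psi(\hat x)-o(1)I\big),
\]
and the last bracket is positive definite for $k$ large. Therefore $B_k>0$ and
the supersolution inequality applies. With \eqref{det} it yields
\[
h\big(y_k,v(y_k),\sigma^T(y_k)p_k\big)\ge\det{}^{1/m}B_k
\ge h(x_k,u(x_k),q_k)+\det{}^{1/m}\big(\HX\psi(\hat x)-o(1)I\big).
\]
Since $\sigma^T(y_k)p_k\to q+\DX\psi(\hat x)$, we obtain \eqref{basic} in the
limit.
\end{proof}

\section{The Comparison Principle for general vector fields}\label{s:3}

\subsection{Traps}

In this subsection and the next one, $\sigma\in C^1$ suffices. The function
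$X_a^2\phi$ vanishes at the zeros of $X_a$. Hence
\begin{equation}\label{indep}
\HX\phi(x)>0\quad\Longrightarrow\quad
X_1(x),\dots,X_m(x)\text{ are linearly independent.}
\end{equation}
So a point where the fields are dependent is a trap, as happens on the singular
line of the Grushin plane. If instead they are independent at $x_0$, then
$\HX|x-x_0|^2>0$ near $x_0$, and small neighbourhoods of $x_0$ contain no trap.

\begin{proposition}\label{p:dual}
For a nonempty compact set $K\subset\Omega$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $K$ contains no trap.
\item[\rm(ii)] There is no nonzero finite measure $\mu\ge0$ on
$K\times S^{m-1}$ such that $\int X_a^2\phi(x)\,d\mu(x,a)=0$ for all
$\phi\in C^\infty(\R^n)$.
\item[\rm(iii)] There is $\phi\in C^\infty(\R^n)$ with $\HX\phi>0$ on $K$.
\end{itemize}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Suppose that such a $\mu$ exists. By density the identity
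holds for all functions of class $C^2$ near $K$. We claim that the projection
$T\subset K$ of the support of $\mu$ is a trap.

Otherwise some $\phi$ exposes a point $x_0\in T$. Subtract $|x-x_0|^4$ and a
constant from $\phi$. We may then assume that $\phi(x_0)>0$, that $\HX\phi>0$
on a ball $\ol B_{2r}(x_0)$, and that $\phi<0$ on
$T\cap(\ol B_{2r}\setminus B_r)$. Let $\theta=\zeta\,(\phi^+)^3$, where
$\zeta\in C_c^\infty(B_{2r})$ equals $1$ on $B_r$. Then $\theta$ vanishes near
$T\setminus B_r$, and in $B_r$
\[
X_a^2\theta=3(\phi^+)^2X_a^2\phi+6\phi^+(X_a\phi)^2\ge0,
\]
with strict inequality near $x_0$. Hence $\int X_a^2\theta\,d\mu>0$, a
contradiction.

(ii)$\Rightarrow$(iii). If (iii) fails, the functions
$(x,a)\mapsto X_a^2\phi(x)$ form a subspace of $C(K\times S^{m-1})$ that misses
the open cone of positive functions. The theorems of Hahn-Banach and Riesz
provide a nonzero measure $\mu\ge0$ annihilating it.

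(iii)$\Rightarrow$(i). On any nonempty compact subset of $K$, a maximum point
of $\phi$ is exposed.
\end{proof}

\begin{corollary}\label{c:tri}
Let $f_1,\dots,f_N\in C^2(\Omega)$. Assume that for each $a\ne0$ there is an
index $i(a)$ such that $X_af_j\equiv0$ for $j<i(a)$, and $X_af_{i(a)}$ is a
nonzero constant. Then $\Omega$ contains no trap.
\end{corollary}

\begin{proof}
Otherwise there is a measure $\mu$ as in Proposition~\ref{p:dual}(ii). Let $i$
be the least index with $\mu(\{i(a)=i\})>0$. If $i(a)\ge i$, then $X_af_i$ is
constant, so $X_a^2(f_i^2)=2(X_af_i)^2$. This is positive when $i(a)=i$. Hence
$\int X_a^2(f_i^2)\,d\mu>0$, a contradiction.
\end{proof}

\begin{example}\label{ex:solv}
Fields of Carnot type satisfy Corollary~\ref{c:tri} with $f_j=x_j$, $j\le m$.

Next, let $G$ be a simply connected solvable Lie group. Choose subalgebras
$\mathfrak g=\mathfrak g_0\supset\dots\supset\mathfrak g_n=\{0\}$, each an
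ideal of codimension one in the preceding one, and
$E_i\in\mathfrak g_{i-1}\setminus\mathfrak g_i$. The map
$x\mapsto\exp(x_1E_1)\cdots\exp(x_nE_n)$ is a diffeomorphism of $\R^n$ onto $G$
\cite[Section 3.18]{Va}. The set $\{x_1=\dots=x_{i-1}=0\}$ is the subgroup with
algebra $\mathfrak g_{i-1}$, and $x_i$ is a homomorphism on it. Hence, for
$V\in\mathfrak g_{i-1}\setminus\mathfrak g_i$, right multiplication by
$\exp(tV)$ fixes $x_1,\dots,x_{i-1}$ and adds $ct$ to $x_i$, with $c\ne0$. So
Corollary~\ref{c:tri} applies, with $f_j=x_j$, to any linearly independent left
invariant fields.

An instance is the pair of rototranslation fields
$X_1=\cos x_3\,\de_{x_1}+\sin x_3\,\de_{x_2}$, $X_2=\de_{x_3}$ in $\R^3$. They
are not of the form \eqref{carnot}, and $|x|^2$ is not $\mX$-convex on large
balls.
\end{example}

\subsection{Construction of the perturbation}

If $H^{1/m}$ is not Lipschitz in $q$, a small multiple of a fixed function is
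of no use as a perturbation. We use instead a nonlinear function of the
exposing function $\phi$. This requires $\DX\phi\ne0$, which the next lemma
provides.

\begin{lemma}\label{l:noncrit}
Let the closed set $K$ have an exposed point. Then there are $x_1\in K$, a ball
$B\Subset\Omega$ centred at $x_1$ of diameter at most $1$, and
$\phi\in C^2(\ol B)$ such that
\[
\HX\phi>0\ \text{ and }\ \DX\phi\ne0\ \text{ on }\ol B,\qquad
\phi<\phi(x_1)\ \text{ on }K\cap\ol B\setminus\{x_1\}.
\]
\end{lemma}

\begin{proof}
Let $\phi_0$ expose $x_0$. After subtracting a small multiple of $|x-x_0|^2$,
we have, for some $c>0$ and a small ball $B_0$ centred at $x_0$,
\[
\HX\phi_0>0\ \text{ on }\ol B_0,\qquad
\phi_0(x)\le\phi_0(x_0)-c|x-x_0|^2\ \text{ on }K\cap\ol B_0 .
\]
If the $C^1$ function $f=X_1\phi_0$ does not vanish at $x_0$, we are done.
Otherwise put $\ell(x)=Df(x_0)\cdot(x-x_0)$, and let $x_\e$ maximize
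$\phi_0+\e\ell$ on $K\cap\ol B_0$, for $\e>0$. Then
$c|x_\e-x_0|^2\le\e\ell(x_\e)$, so $\ell(x_\e)\ge0$ and $|x_\e-x_0|=O(\e)$.
Since $X_1\ell(x_0)=X_1^2\phi_0(x_0)>0$,
\[
X_1(\phi_0+\e\ell)(x_\e)=\ell(x_\e)+\e X_1^2\phi_0(x_0)+o(\e)>0
\]
for small $\e$. Take $x_1=x_\e$, $\phi=\phi_0+\e\ell-|x-x_1|^4$, and $B$ small.
\end{proof}

\begin{lemma}\label{l:pert}
Let $\phi\in C^2(\ol B)$ satisfy $\HX\phi>0$ and $\DX\phi\ne0$ on $\ol B$, and
let $\omega$ be a modulus satisfying \eqref{mosg}. For every $\e>0$ there is a
strictly increasing $\chi\in C^2$ such that $\psi=\chi(\phi)$ satisfies, on
$\ol B$,
\[
|\psi|+|\DX\psi|\le\e,\qquad \HX\psi>0,\qquad
\det{}^{1/m}\HX\psi>\omega(|\DX\psi|).
\]
\end{lemma}

\begin{proof}
Multiplying $\phi$ by a positive constant, we may assume that $\xi=\DX\phi$
satisfies $c\le|\xi|\le1$, and that $\HX\phi\ge\gamma I$, with $c,\gamma>0$.
Let $\phi(\ol B)=[t_0,t_1]$. For $y_0>0$ define $y(t)$ by
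\[
\int_{y_0}^{y(t)}\frac{s^{m-1}}{\omega(s)^m}\,ds=\frac{t-t_0}{\gamma^{m-1}c^2}.
\]
By \eqref{mosg}, for small $y_0$ the function $y$ is defined on $[t_0,t_1]$,
and it tends to $0$ uniformly as $y_0\to0$. It is positive, of class $C^1$, and
solves $(\gamma y)^{m-1}y'c^2=\omega(y)^m$. Let $\chi(t)=\int_{t_0}^ty$. Then
$|\DX\psi|\le y$ and $\HX\psi\ge\gamma yI+y'\xi\otimes\xi$, where $y$ and $y'$
are evaluated at $\phi$. By \eqref{det},
\[
\det\HX\psi\ge(\gamma y)^m+(\gamma y)^{m-1}y'c^2>\omega(y)^m\ge\omega(|\DX\psi|)^m .
\]
The bound by $\e$ holds if $y_0$ is small enough.
\end{proof}

\subsection{Proof of the Comparison Principle}

\begin{proposition}\label{p:key}
Assume {\rm(A1)} and {\rm(A2)}. Let $u\in USC(\ol\Omega)$ be an $\mX$-convex
subsolution and $v\in LSC(\ol\Omega)$ a supersolution. If
$M=\max_{\ol\Omega}(u-v)>0$, then $K=\{u-v=M\}$ has no exposed point.
\end{proposition}

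\begin{proof}
Suppose that $K$ has an exposed point.

\emph{Case 1: either $m\ge2$, or $m=1$ and $X_1$ is constant.} Take $x_1$, $B$
and $\phi$ from Lemma~\ref{l:noncrit}. By \eqref{indep}, $\sigma$ has rank $m$
on $\ol B$. Thus $m\le n$, and one of the hypotheses (i), (ii) of
Proposition~\ref{p:basic} holds.

Let $R=C_B(\max u-\min v)$. There is a modulus $\omega$ satisfying \eqref{mosg}
such that
\begin{equation}\label{onesided}
h(x,r',q')\le h(x,r,q)+\omega(|q-q'|)
\end{equation}
for $x\in\ol B$, $|q|,|q'|\le R+1$, and $r,r'\in[\min v,\max u]$ with
$r-r'\ge M/2$. Under the second alternative in (A2) this is immediate. If $H$
is strictly increasing in $r$, then $h(x,r,q)-h(x,r',q)$ has a positive minimum
on this compact set. By uniform continuity, \eqref{onesided} then holds with a
linear $\omega$.

The compact set $\de B\cap\{\phi\ge\phi(x_1)\}$ does not meet $K$. So there is
$\delta\in(0,M/2)$ such that $u-v\le M-\delta$ on it. Take $\psi=\chi(\phi)$
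from Lemma~\ref{l:pert}, with $\e<\min\{1,\delta/2\}$. At each point of $\de B$
either $u-v\le M-\delta$ or $\psi<\psi(x_1)$. In both cases
\[
u+\psi-v<M+\psi(x_1)=(u+\psi-v)(x_1).
\]
Hence Proposition~\ref{p:basic} gives $\hat x$ and $q$ satisfying
\eqref{basic}. As $\hat x$ maximizes $u+\psi-v$, we have
$u(\hat x)-v(\hat x)\ge M-2\e>M/2$. In particular
$\min v\le v(\hat x)<u(\hat x)\le\max u$, and $|q|\le R$. Now \eqref{basic} and
\eqref{onesided} give
$\det^{1/m}\HX\psi(\hat x)\le\omega(|\DX\psi(\hat x)|)$, contrary to
Lemma~\ref{l:pert}.

\emph{Case 2: $m=1$.} Let $\phi$ expose $x_0$. By \eqref{indep},
$X_1(x_0)\ne0$, so there is a flow box $\Theta$ at $x_0$. On a small closed
ball, $u\circ\Theta$ and $v\circ\Theta$ are a sub- and a supersolution for the
field $\de_s$ and the function $H(\Theta(\cdot),r,q)$, which satisfies (A2).
Their difference attains its maximum $M$ on $\Theta^{-1}(K)$. Both
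$\phi\circ\Theta$ and $\de_s(\phi\circ\Theta)=(X_1\phi)\circ\Theta$ are $C^1$.
By Lemma~\ref{l:fried}, $\Theta^{-1}(K)$ has an exposed point with respect to
$\de_s$. This contradicts Case 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
If \eqref{CP} fails, then $M>0$ and $K$ is a nonempty compact subset of
$\Omega$. By Proposition~\ref{p:key} it is a trap. If $E$ meets every trap, it
meets $K$, and the inequality in the statement follows.

Conversely, suppose that $E$ misses a trap $T$. Let $u$ be an $\mX$-convex
subsolution, fix $x_0\in T$, and set
\[
v=u(x_0)-1\ \text{ on }T,\qquad v=\max_{\ol\Omega}u\ \text{ on }\ol\Omega\setminus T .
\]
Then $v$ is bounded and lower semicontinuous. Let $v-\vf$ have a local minimum
at $x\in\Omega$. If $x\notin T$, then $\vf$ has a local maximum at $x$, so
$\HX\vf(x)\le0$. If $x\in T$, then $\vf|_T$ has a local maximum at $x$, so
$\HX\vf(x)$ is not positive definite because $x$ is not exposed. Thus $v$ is a
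supersolution. But $u\le v$ on $\de\Omega\cup E$, while $u(x_0)-v(x_0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The equivalence of (a) and (b) is Theorem~\ref{t:general} with $E=\emptyset$.
That of (b) and (c) follows from Proposition~\ref{p:dual}.
\end{proof}

\section{Optimality of the assumptions}\label{s:4}

The three subsections below prove the three parts of Theorem~\ref{t:sharp}.

\subsection{Nonuniqueness for H\"ormander fields}

We lift to a frame bundle a solution with a singularity of Pogorelov type
\cite{Po}. Let $N=S^1\times\R^2$ carry the hyperbolic metric
\[
\cosh^2r\,ds^2+dr^2+\sinh^2r\,d\vartheta^2,
\]
where $s\in S^1$ and $(r,\vartheta)$ are polar coordinates in $\R^2$. The circle
$\Gamma=\{r=0\}$ is a closed geodesic. The bundle of oriented orthonormal
frames of $N$ is trivial, so it has the double cover $P=N\times S^3$. We
identify $P$ with the open set
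$(\R^2\setminus\{0\})\times(\R^4\setminus\{0\})\subset\R^6$, to which it is
diffeomorphic. Let $\pi:P\to N$ be the projection. Then
$\Omega=\{r\circ\pi<1\}$ is a smooth domain, relatively compact in $P$.

Let $X_1,X_2,X_3$ be the standard horizontal fields of the Levi-Civita
connection \cite[Chapter III]{KN}, lifted to $P$. They are smooth and linearly
independent. Since the curvature is $-1$, their brackets span the vertical
space. The integral curve of $X_a$ through a frame projects onto the geodesic
whose initial velocity has components $a$ in that frame. Hence
$\HX(f\circ\pi)$ is the matrix of the Riemannian Hessian of $f$ in the frame.

For $f=g(r)$ and $r>0$ this Hessian has eigenvalues $g''$, $g'\coth r$ and
$g'\tanh r$. Its determinant is $(g')^2g''$. For $c\ge0$ set
\[
g_c(r)=\tfrac14\big[(3r+c)^{4/3}-(3+c)^{4/3}\big],\qquad u_c=g_c(r\circ\pi).
\]
These functions are continuous, pairwise distinct, and zero on $\de\Omega$.
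Since $g_c'=(3r+c)^{1/3}$, they satisfy $\HX u_c>0$ and $\det\HX u_c=1$
classically off $\pi^{-1}(\Gamma)$.

Let $x\in\pi^{-1}(\Gamma)$. No $C^2$ function touches $u_c$ from above at $x$,
because $g_c(r)-g_c(0)\ge r^{4/3}$ and $r=|t|$ along a unit speed geodesic
normal to $\Gamma$. On the other hand, for some $a\neq0$ the integral curve of
$X_a$ through $x$ projects onto $\Gamma$, and $u_c$ is constant on it. So every
$\vf$ touching $u_c$ from below at $x$ has $X_a^2\vf(x)\le0$. Therefore each
$u_c$ is an $\mX$-convex solution. This proves (i).

\subsection{Fields whose derivatives are not Osgood continuous}

Let $2\le m<n$ and $\int_0^1ds/\rho<\infty$. We write points of $\R^n$ as
$(x,t,z)\in\R^m\times\R\times\R^{n-m-1}$, where $z$ is absent if $n=m+1$. The
fields will coincide with $\de_{x_j}$ when $t$ lies in a Cantor set. In the gaps
they will oscillate, so that a steep function of $t$ is concave along some
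$X_a$ at every point.

\smallskip
\emph{Step 1: the Cantor set.} Choose $l_0=1$ and $0<l_{k+1}\le l_k/3$ with
$\int_0^{l_k}ds/\rho\le4^{-k}$ for $k\ge1$. Starting from $[0,1]$, keep from
each interval of length $l_k$ its two end subintervals of length $l_{k+1}$.
This defines a Cantor set $\mC$ of measure zero. Let
$d(t)=\operatorname{dist}(t,\mC)$. Summing over the gaps,
\begin{equation}\label{cantor}
\int_0^1\frac{dt}{\rho(d(t))}\le\sum_{k\ge0}2^{k+1}\int_0^{l_k}\frac{ds}{\rho(s)}<\infty .
\end{equation}

\emph{Step 2: the fields.} We write $\simeq$ for equality up to bounded
factors. Take a Whitney partition of $\R\setminus\mC$, that is, smooth
functions $\eta_k$, $k\in\mathbb Z$, with $\sum\eta_k^2=1$, $d\simeq2^{-k}$ on
the support of $\eta_k$, and $|\eta_k^{(i)}|\le C2^{ik}$ for $i\le2$. For
$t\notin\mC$ set
\[
\theta(x_1,t)=\sum_k\eta_k(t)\cos(2^kx_1),\qquad
R(t)=\sum_k\eta_k(t)^2\rho(2^{-k}).
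\]
By the concavity of $\rho$, we have $R\simeq\rho(d)$ and
$|R^{(i)}|\le C\rho(d)d^{-i}$ for $i\le2$.

For fixed $t$, the functions $\theta^2-\frac12$ and $2\theta$ are sums of a
bounded number of cosines in $x_1$. They have no constant term, and all their
frequencies are $\simeq1/d$. Integrating term by term we obtain $P_1,P_2$ with
\[
\de_{x_1}P_1=\theta^2-\tfrac12,\qquad \de_{x_1}P_2=2\theta,\qquad
|D^iP_j|\le Cd^{1-i}\quad(i\le2),
\]
where $D$ acts on $(x_1,t)$. Put $P_j=0$ for $j\ge3$. Define $\tau_j=RP_j$ for
$t\notin\mC$, $\tau_j=0$ for $t\in\mC$, and
\[
X_j=\de_{x_j}+\e\,\tau_j(x_1,t)\,\de_t,\qquad j=1,\dots,m .
\]
These fields are of Carnot type. Off $\mC$ we have
$|D^i\tau|\le C\rho(d)d^{1-i}$ for $i\le2$. Hence $\tau\in C^1$, and $D\tau=0$
for $t\in\mC$.

Consider two points at distance $l$, and let $d$ refer to the first one. If
$l\ge d/2$, then $|D\tau|\le C\rho(l)$ at both points. If $l<d/2$, the two
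values of $D\tau$ differ by at most $Cl\rho(d)/d\le C\rho(l)$. So $D\sigma$ has
modulus $\rho$ when $\e>0$ is small.

\smallskip
\emph{Step 3: the supersolution.} Let $\Omega=\{|x|<1,\ 0<t<1,\ |z|<1\}$ and
\[
G(t)=\frac8\e\int_0^t\frac{ds}{R(s)},\qquad v=|x|^2+G(t).
\]
By \eqref{cantor}, $v$ is continuous on $\ol\Omega$. For $t\notin\mC$ it is
smooth, $X_jG=8P_j$, and
\[
X_iX_jG=8\,\de_{x_i}P_j+8\e RP_i\,\de_tP_j=8\,\de_{x_i}P_j+O(\e)
\]
uniformly in $\Omega$. At a given point take the constant vector
$a=(1,-\theta,0,\dots,0)$, with $\theta$ evaluated at that point. There
\[
\sum_{i,j}a_ia_j\,\de_{x_i}P_j=\theta^2-\tfrac12-2\theta^2\le-\tfrac12|a|^2 .
\]
Hence $X_a^2v\le(2-4+C\e)|a|^2<0$ for small $\e$, and no test function from
below has $\HX\vf>0$.

For $t\in\mC\cap(0,1)$ and small $l>0$ we have $G(t)-G(t-l)\ge c\,l/\rho(l)$.
Since $\rho(l)\to0$, no $C^1$ function touches $v$ from below at these points.
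Thus $v$ is a supersolution for every $H\ge0$.

\smallskip
\emph{Step 4: the subsolution.} Let $\beta\in C([0,1])$ be constant on each gap
of $\mC$, with $\beta(0)=\beta(1)=0$ and $\max\beta=G(1)+1$. For instance,
$\beta$ can be a multiple of $f(1-f)$, where $f$ is the Cantor function of
$\mC$. Set
\[
u=\tfrac12|x|^2+\beta(t)-|z|^2 .
\]
For $t\notin\mC$ the function $u$ is smooth and $\HX u=I$. For $t\in\mC$ the
integral curves of the fields $X_a$ are straight lines in the variables $x$. So
any $\vf$ touching $u$ from above satisfies $\HX\vf=D_x^2\vf\ge I$. Hence $u$
is an $\mX$-convex subsolution for $H\equiv1$.

Finally, $u-v=\beta-G-\frac12|x|^2-|z|^2$ has maximum
$M=\max(\beta-G)\ge1$. It is at most $0$ where $t\in\{0,1\}$, and at most
$M-\frac12$ on the rest of $\de\Omega$. So \eqref{CP} fails, which proves (ii).

\subsection{The modulus of continuity in the gradient}

Let $\omega$ violate \eqref{mosg}. Write points of $\R^n$ as
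$(x,z)\in\R^m\times\R^{n-m}$, and let $X_j=\de_{x_j}$ and $H=\omega(|q|)^m$.
Since $\omega$ is subadditive, $H^{1/m}$ has modulus $\omega$. Define $y(r)=0$
for $r\le1$, and
\[
\int_0^{y(r)}\frac{s^{m-1}}{\omega(s)^m}\,ds=\frac{r^m-1}{m}\qquad\text{for }r>1 .
\]
This is possible because the integral converges at $0$, and diverges at
infinity by the concavity of $\omega$. The function $v=\int_0^{|x|}y(r)\,dr$ is
convex and of class $C^1$. For $r=|x|>1$,
\[
\det D^2_xv=y'(y/r)^{m-1}=\omega(y)^m,
\]
and for $|x|<1$ both sides of the equation vanish. At points with $|x|=1$, all
test functions have zero gradient. Those from above have $D_x^2\vf\ge0$. Those
from below have $D_x^2\vf\le0$, because $v=0$ for $|x|\le1$. So $v$ is an
$\mX$-convex solution.

Let $c>0$ be the value of $v$ for $|x|=2$. Then $u=c(1-|z|^2)$ is a classical
$\mX$-convex solution. On the boundary of $\Omega=\{|x|<2,\ |z|<1\}$ we have
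$u\le v$, but $u(0)>v(0)$. This proves (iii).

\section{The Dirichlet problem}\label{s:5}

We prove Theorem~\ref{t:dir}. Since $\HX\Phi>0$, there are no traps, and the
Comparison Principle holds by Theorem~\ref{t:general}. This gives uniqueness.
For existence we follow the scheme of \cite[Section 4]{BM}, with a different
lower barrier. We may assume that $\xi=\DX\Phi$ satisfies $|\xi|\le1$.

\subsection{Construction of barriers}

Given $\e>0$, choose $f\in C^\infty(\R^n)$ with $g-\e\le f\le g$ on
$\de\Omega$ and $f\le\max g$ on $\ol\Omega$. For large $\lambda$, the function
$W_\e=f+\e-\lambda\Phi$ has $\HX W_\e\le0$. So it is a supersolution, and
$g\le W_\e\le g+\e$ on $\de\Omega$.

We seek a lower barrier $w_\e=f+\chi(\Phi)$, where $\chi(0)=0$ and $y=\chi'$ is
increasing on $[\min\Phi,0]$, with $y(\min\Phi)=y_0>0$. Then $w_\e=f$ on
$\de\Omega$ and $w_\e\le\max g$ in $\Omega$. Fix $C$ with $1+|\DX f|\le C$ and
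$\HX f\ge-CI$. If $y_0\ge2C/\gamma$, then
$\HX w_\e\ge\frac\gamma2yI+y'\xi\otimes\xi>0$. Hence
\begin{equation}\label{bar}
\det\HX w_\e\ge\Big(\frac{\gamma y}2\Big)^m+\Big(\frac{\gamma y}2\Big)^{m-1}y'|\xi|^2,
\qquad 1+|\DX w_\e|\le C+y|\xi| .
\end{equation}
Write $H$ for $H(x,w_\e,\DX w_\e)$, which we estimate by \eqref{growth} and the
monotonicity in $r$.

Let $m\ge2$. Where $y|\xi|\le C$ we have
$H\le(2C)^mL(2C)\le(\gamma y_0/2)^m$, if $y_0$ is large. Elsewhere
$H\le2^my^m|\xi|^2L(2y)$. By \eqref{bar}, $w_\e$ is a subsolution if
\[
y'=2^m(2/\gamma)^{m-1}\,y\,L(2y).
\]
The solution of this equation exists on all of $[\min\Phi,0]$, because the
integral in \eqref{growth} diverges.

If $m=1$, then $H\le LC+Ly|\xi|\le\frac\gamma2y+\frac{L^2}\gamma y|\xi|^2$ for
$y_0\ge4LC/\gamma$. In this case we take $y'=L^2y/\gamma$.

\subsection{Perron method}

Let $u$ be the supremum of all $\mX$-convex subsolutions in $USC(\ol\Omega)$
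that are at most $g$ on $\de\Omega$. By the Comparison Principle,
$w_\e\le u\le W_\e$ for all $\e$. Hence the semicontinuous envelopes $u^*$ and
$u_*$ both equal $g$ on $\de\Omega$.

We apply two standard facts on continuous proper operators to \eqref{F}, see
\cite[Lemmas 4.2 and 4.4]{CIL}. First, the upper envelope of a locally bounded
supremum of subsolutions is a subsolution. So $u=u^*$ is an $\mX$-convex
subsolution. Second, if the lower envelope of a subsolution is not a
supersolution at some point, then the subsolution can be increased near that
point. By the maximality of $u$, it follows that $u_*$ is a supersolution. The
Comparison Principle now gives $u\le u_*$. Therefore $u\in C(\ol\Omega)$ is the
required solution.

\begin{thebibliography}{99}

\bibitem{BD} M. Bardi, F. Dragoni, Convexity and semiconvexity along vector
fields, \emph{Calc. Var. Partial Differential Equations} 42 (2011), 405--427.

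\bibitem{BG} M. Bardi, A. Goffi, New strong maximum and comparison principles
for fully nonlinear degenerate elliptic PDEs, \emph{Calc. Var. Partial
Differential Equations} 58 (2019).

\bibitem{BM} M. Bardi, P. Mannucci, Comparison principles and Dirichlet problem
for equations of Monge-Amp\`ere type associated to vector fields,
arXiv:0912.4368; published, with a modified title, in \emph{Forum Math.} 25
(2013), 1291--1330. We refer to the statements and numbering of the 2009
preprint.

\bibitem{BCPR} H. Berestycki, I. Capuzzo Dolcetta, A. Porretta, L. Rossi,
Maximum Principle and generalized principal eigenvalue for degenerate elliptic
operators, \emph{J. Math. Pures Appl.} 103 (2015), 1276--1293.

\bibitem{BiMo} F. Bianchi, S. Mongodi, Generalized Levi currents and singular
loci for families of plurisubharmonic functions, arXiv:2207.04715.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity
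solutions of second order partial differential equations, \emph{Bull. Amer.
Math. Soc.} 27 (1992), 1--67.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HL1} F. R. Harvey, H. B. Lawson, Dirichlet duality and the nonlinear
Dirichlet problem on Riemannian manifolds, \emph{J. Differential Geom.} 88
(2011), 395--482.

\bibitem{HL2} F. R. Harvey, H. B. Lawson, Geometric plurisubharmonicity and
convexity: an introduction, arXiv:1111.3875.

\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear
second-order elliptic partial differential equations, \emph{J. Differential
Equations} 83 (1990), 26--78.

\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of Differential
Geometry}, Vol.~I, Interscience, 1963.

\bibitem{MM} J. J. Manfredi, S. Mukherjee, Comparison principles for degenerate
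sub-elliptic equations in non-divergence form, arXiv:2409.15144.

\bibitem{Me} G. Neelakantan Memana, Comparison theorems for weak solutions of
nonlinear maximally sub-elliptic PDEs, arXiv:2604.12291.

\bibitem{Po} A. V. Pogorelov, \emph{The Minkowski Multidimensional Problem},
Winston, 1978.

\bibitem{Sl} Z. S{\l}odkowski, Local maximum property and
$q$-plurisubharmonic functions in uniform algebras, \emph{J. Math. Anal. Appl.}
115 (1986), 105--130.

\bibitem{Su} D. Sullivan, Cycles for the dynamical study of foliated manifolds
and complex manifolds, \emph{Invent. Math.} 36 (1976), 225--255.

\bibitem{Va} V. S. Varadarajan, \emph{Lie Groups, Lie Algebras, and Their
Representations}, Springer, 1984.

\bibitem{YW} T. Yamada, S. Watanabe, On the uniqueness of solutions of
stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971),
155--167.

\end{thebibliography}

\end{document}
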